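\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\rW}{{\mathrm W}}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\HT}{{\mathrm{HT}}}
\newcommand{\Fil}{{\mathrm{Fil}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Spf}{{\mathrm{Spf}}}
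\newcommand{\Spec}{{\mathrm{Spec}}}
\newcommand{\Dbar}{{\overline\Delta}}
\newcommand{\Hbar}{{\overline{\mathrm H}}}

\begin{document}
\title{Jordan blocks of the Sen operator on de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a perfect field of characteristic $p$. A lifting to $\rW(k)$ of a smooth projective $k$-variety endows its de Rham cohomology with the Sen operator $\Theta$ of Drinfeld and Bhatt--Lurie, and $\Theta(\Theta+1)\cdots(\Theta+n)$ vanishes in degree $n$. We prove that this is the only constraint: every finite-dimensional $k[\Theta]$-module satisfying this relation is a direct summand of such a cohomology group. In particular, the nilpotent part of $\Theta$ has unbounded order. For a hypersurface $f=0$ of large degree prime to $p$, we compute this order from the class of $\delta(f)$ in the Jacobian ring. We also treat ramified base rings, and deduce the optimal denominators in the integral Hodge--Tate decomposition.
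\end{abstract}

\tableofcontents

\section{Introduction}

Deligne and Illusie \cite{DI} proved that a lifting modulo $p^2$ of a smooth variety in characteristic $p$ decomposes its de Rham complex in degrees less than $p$. Prismatic cohomology \cite{BS} explains what remains of this in higher degrees. By work of Drinfeld \cite{Dri} and Bhatt--Lurie \cite{BL-a,BL-b}, the lifting gives an action of the divided power group $\bG_m^\sharp$ on the whole complex (see \cite{Bha} for a survey). Such an action is encoded by one endomorphism $\Theta$, the Sen operator, which acts as $-i$ on the $i$-th cohomology sheaf. Its generalised eigenspaces recover the decomposition of Deligne--Illusie. The same operator describes Hodge--Tate crystals on the ring of integers of any $p$-adic field, and becomes Sen's classical operator after inverting $p$ and rescaling (cf. \cite{MW}, \cite{Gao}, \cite{AHLB}).

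The eigenvalues of $\Theta$ are thus known, and the remaining information lies in the nilpotent operator $\Theta^p-\Theta$. On $\rH^n_{\dR}$, its Jordan blocks have size at most $\lfloor n/p\rfloor+1$. It is natural to ask which blocks occur on projective varieties, and in particular whether their size is bounded in terms of $p$.

Li and Mondal \cite{LM} determined the endomorphisms of the de Rham cohomology functor on smooth algebras. This does not tell us what survives in the finite-dimensional cohomology of projective varieties. The closest result is due to Petrov \cite{Pet}. He described $\Theta$ on the truncation of the de Rham complex in degrees $\leq p$, related its nilpotent part there to $p$-th powers of Kodaira--Spencer classes, and gave the first examples in which $\Theta$ is not semisimple. On this truncation the square of $\Theta^p-\Theta$ vanishes. Moreover, $(\Theta^p-\Theta)^p$ obeys the Leibniz rule, so tensor products of blocks of size $2$ only give blocks of size at most $p$. To our knowledge, no larger block has been exhibited on a projective variety.

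In this paper we determine all Jordan blocks that occur, for every prime and in every degree. The largest ones already appear on hypersurfaces. The phenomenon therefore does not require torsion in cohomology, nor the failure of Hodge--de Rham degeneration studied in \cite{Pet} and \cite{Che}.

\subsection{Main results}
Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Let $\pi$ be a uniformizer with minimal polynomial $E$ over $\rW(k)$. Put
\[
a=E'(\pi),\qquad P_n(Z)=\prod_{i=0}^n(Z+ia).
\]
If $K$ is absolutely unramified we take $\pi=p$, so that $a=1$. Otherwise $a\equiv0\bmod\pi$. For $X$ smooth and proper over $\calO_K$, the Sen operator $\Theta$ acts on the Hodge--Tate cohomology $\rH^n_{\HT}(X)$ and on $\rH^n_{\dR}(X_k)$, and $P_n(\Theta)=0$ on both (Lemma \ref{Lem-basic}).

\begin{thm}[Theorem \ref{Thm-max}]\label{Intro-max}
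For every $K$ and every $n\geq1$, there is a smooth hypersurface $X_n\subset\bP^{n+1}_{\calO_K}$ such that the minimal polynomial of $\Theta$ on $\rH^n_{\dR}(X_{n,k})$ is $P_n\bmod\pi$. If $p\nmid n+2$, one can take
\[
X_n:\quad x_0^{n+2}+\cdots+x_{n+1}^{n+2}+\pi x_0\cdots x_{n+1}=0.
\]
In particular, $\Theta$ has a Jordan block of size $\lfloor n/p\rfloor+1$ if $K$ is unramified, and of size $n+1$ otherwise.
\end{thm}

This gives a complete answer to the question above.

\begin{cor}[Corollary \ref{Cor-classification}]
Let $n\geq0$. A finite-dimensional $k[\Theta]$-module is a direct summand of $\rH^n_{\dR}(X_k)$ for some smooth projective $X/\calO_K$ with geometrically connected fibres if and only if it is killed by $P_n(\Theta)$.
\end{cor}

Theorem \ref{Intro-max} comes from an explicit formula for $\Theta$, which also yields the following criterion. For $f\in\rW(k)[x_0,\dots,x_{n+1}]$, write $\delta(f)=(\varphi(f)-f^p)/p$, where $\varphi$ is the Frobenius lift with $\varphi(x_i)=x_i^p$.

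\begin{thm}[Theorem \ref{Thm-order}]\label{Intro-order}
Let $X\subset\bP^{n+1}_{\calO_K}$ be a smooth hypersurface with equation $f$ of degree $d\geq n+2$, where $n\geq1$ and $p\nmid d$. Let $J\subset k[x_0,\dots,x_{n+1}]$ be the Jacobian ideal of $X_k$, and let $m\geq1$.

$(1)$ If $K$ is unramified, then $(\Theta^p-\Theta)^m\neq0$ on $\rH^n_{\dR}(X_k)$ if and only if $mp\leq n$ and $\delta(f)^m\notin J$.

$(2)$ If $K$ is ramified, write $f=f_0+\pi g$ with $f_0$ defined over $\rW(k)$. Then $\Theta^m\neq0$ on $\rH^n_{\dR}(X_k)$ if and only if $m\leq n$ and $g^m\notin J$.
\end{thm}

For instance, over $\rW(k)$ and for $n\geq p$, the Sen operator of such a hypersurface is semisimple exactly when $\delta(f)\in J$. Finally, we obtain an integral statement.

\begin{thm}[Theorem \ref{Thm-integral}]
The $\calO_K[\Theta]$-module $\rH^n_{\HT}(X_n)$ has $\calO_K[\Theta]/(P_n(\Theta))$ as a direct summand. Consequently, the projector onto the eigenspace $\Theta=-ia$ has denominator exactly $i!\,(n-i)!\,a^n$ on this lattice, which is the largest denominator possible in degree $n$.
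\end{thm}

\begin{rmk}
The description of the Sen operator as a vector field on a prismatic envelope appears, over a crystalline base prism, in work of Ogus \cite{Ogu}. We use the Breuil--Kisin prism instead. Its Hodge--Tate envelopes are $p$-torsion free, so derivations on them are determined by their values on polynomial variables. The interpretation of iterated Kodaira--Spencer maps as multiplication in the Jacobian ring goes back to Carlson--Griffiths \cite{CG}. We prove the versions of both statements that we need.
\end{rmk}

\subsection{Notations}\label{Notations}
We keep $K,k,\pi,E,a$ and $P_n$ as above; ``unramified'' always means $\calO_K=\rW(k)$, with $E=u-p$. Let $(\frakS,(E))$ be the Breuil--Kisin prism, so $\frakS=\rW(k)[[u]]$ and $\delta(u)=0$. For a smooth $\calO_K$-scheme $X$, let $\Dbar_X$ be the Hodge--Tate complex of its $p$-adic completion relative to $\frakS$, viewed on the Zariski site. For $X$ proper, put
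\[
\rH^n_{\HT}(X)=\rH^n(X_k,\Dbar_X),\qquad \Hbar^n(X)=\rH^n(X_k,\Dbar_X\otimes^L_{\calO_K}k).
\]
The canonical truncations of these complexes induce increasing filtrations on cohomology, called the conjugate filtrations. We write $\Gamma^i$ for the $i$-th divided power functor. A polynomial over $\calO_K$ and its reduction modulo $\pi$ are denoted by the same letter.

\subsection{Organization}
Section 2 recalls the Sen operator and describes prismatic envelopes modulo $E$. In Section 3 we compute the operator for hypersurfaces and prove Theorem \ref{Intro-order}. Section 4 contains the extremal examples and their consequences.

\section{The Sen operator}

Let $\frakS^1=\rW(k)[[u_0,u_1]]\{\frac{u_1-u_0}{E(u_0)}\}^\wedge$ be the self-coproduct of $\frakS$ in the absolute prismatic site of $\calO_K$, with structure maps $p_i:u\mapsto u_i$. Put $T=(u_1-u_0)/E(u_0)$. By \cite[Lemma 2.6]{MW}, the ring $\frakS^1/E$ is the $p$-completed divided power algebra $\calO_K\{T\}^\wedge_{\rm pd}$. The maps $p_0$ and $p_1$ agree modulo $E$, and Taylor expansion gives
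\begin{equation}\label{Equ-E}
E(u_1)/E(u_0)\equiv1+aT\mod E(u_0).
\end{equation}

Let $X$ be smooth over $\calO_K$. By base change for prismatic cohomology \cite[Theorem 1.8]{BS}, the map $p_0$ identifies $\Dbar_X\widehat\otimes_{\calO_K}\frakS^1/E$ with the Hodge--Tate complex of $X_{\frakS^1/E}$ relative to $\frakS^1$. Hence $p_1$ induces a map $\Dbar_X\to\Dbar_X\widehat\otimes_{\calO_K}\frakS^1/E$.

\begin{dfn}\label{Dfn-Sen}
Reduce this map modulo the divided powers of $T$ of order at least $2$, and write the result as $\id+T\Theta$. The endomorphism $\Theta$ of $\Dbar_X$ is the {\bf Sen operator}.
\end{dfn}

\begin{rmk}\label{Rmk-dR}
The group $\Spf(\frakS^1/E)$ is the automorphism group of the point of the Hodge--Tate stack of $\calO_K$ defined by $\frakS$. For unramified $K$, the function $1+T$ identifies it with $\bG_m^\sharp$, and $\Theta$ is the operator of \cite[\S3.5, \S4.7]{BL-a}; see \cite[Example 9.6]{BL-b} and \cite{AHLB}.

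For any $K$, base change along $u\mapsto0$ and the crystalline comparison give
\[
\rH^n_{\dR}(X_k)\cong\Hbar^n(X)\otimes_{k,\varphi}k.
\]
This is how $\Theta$ acts on de Rham cohomology. Its eigenvalues lie in $\mathbb F_p$ by the next lemma, so the Frobenius twist does not change its Jordan type. We therefore work with $\Hbar^n(X)$.
\end{rmk}

\begin{lem}\label{Lem-basic}
Let $X$ and $Y$ be smooth and proper over $\calO_K$.

$(1)$ The operator $\Theta$ acts as $-ia$ on the $i$-th graded pieces of $\rH^n_{\HT}(X)$ and $\Hbar^n(X)$. In particular, $P_n(\Theta)$ kills both groups.

$(2)$ Under the K\"unneth isomorphism, the Sen operator of $X\times Y$ is $\Theta\otimes1+1\otimes\Theta$.

$(3)$ If all $\rH^j(X,\Omega^i_{X/\calO_K})$ are free, then $\rH^n_{\HT}(X)$ is free, $\Hbar^n(X)=\rH^n_{\HT}(X)/\pi$, and
\[
\gr_i\Hbar^n(X)=\rH^{n-i}(X_k,\Omega^i_{X_k}).
\]
\end{lem}
\begin{proof}
The Hodge--Tate comparison identifies the $i$-th cohomology sheaf of $\Dbar_X$ with $\Omega^i\otimes((E)/(E)^2)^{\otimes-i}$, compatibly with base change of prisms. By \eqref{Equ-E}, the operator $\Theta$ acts on it as $-ia$. This proves (1). The same comparison shows that the K\"unneth map is an isomorphism, and (2) holds because $p_0$ and $p_1$ respect products.

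For (3), a first nonzero differential in the conjugate spectral sequence of $\Dbar_X$ would be a $\Theta$-equivariant map between free modules on which $\Theta$ acts by distinct scalars. So this spectral sequence degenerates and every $\rH^n_{\HT}(X)$ is free. The assertions modulo $\pi$ follow from universal coefficients and a dimension count.
\end{proof}

The following description of envelopes is the Witt vector computation underlying the Hodge--Tate gerbe of \cite[\S5]{BL-b}.

\begin{lem}\label{Lem-envelope}
Let $B$ be a $\delta$-algebra over $\frakS$, let $g_1,\dots,g_s\in B$, and put $R=B/(E,g_1,\dots,g_s)$. Let $\calD$ be the reduction modulo $E$ of the $\delta$-ring $B\{y_1,\dots,y_s\}/(Ey_i-g_i)_\delta$.

$(1)$ There are elements $b_{i,j}\in R$ for $j\geq0$, with $b_{i,0}=\delta(g_i)/\delta(E)$, such that
\[
\calD=R[y_{i,j}:1\leq i\leq s,\ j\geq0]/(y_{i,j}^p+py_{i,j+1}-b_{i,j}),\qquad y_{i,j}=\delta^j(y_i).
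\]

$(2)$ If $R$ is $p$-torsion free, then $\calD$ is a free $R$-module and a subring of $R[\frac1p][y_1,\dots,y_s]$ stable under each $\partial/\partial y_i$. Its graded ring for the degree filtration is the divided power algebra over $R$ on $y_1,\dots,y_s$.
\end{lem}
\begin{proof}
(1) Let $C$ be a $B/E$-algebra. The structure map lifts uniquely to a $\delta$-map $B\to\rW(C)$. By adjunction, a $B$-algebra map $\calD\to C$ is a tuple $(Y_i)$ in $\rW(C)$ with $EY_i=g_i$. The zeroth Witt coordinate shows that such a tuple can exist only if $C$ is an $R$-algebra.

The image of $E$ in $\rW(\calO_K)$ is $V(\beta)$, where $\beta$ has zeroth coordinate $\delta(E)$ and is therefore a unit. Similarly, the image of $g_i$ in $\rW(R)$ is $V(\alpha_i)$, where $\alpha_i$ has zeroth coordinate $\delta(g_i)$. Since $V(\beta)Y_i=V(\beta F(Y_i))$ and $V$ is injective, our equations become $F(Y_i)=\alpha_i/\beta$.

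Now use the coordinates $\delta^j(y)$ on $\rW=\Spec\,\mathbb Z_p\{y\}$. The Frobenius $F$ pulls $\delta^j(y)$ back to $\delta^j(y)^p+p\delta^{j+1}(y)$. We obtain the presentation by taking for $b_{i,j}$ the coordinates of $\alpha_i/\beta$.

(2) The relations show that the monomials $\prod y_{i,j}^{e_{i,j}}$ with $0\leq e_{i,j}<p$ span $\calD$, and that $\calD[\frac1p]=R[\frac1p][y_1,\dots,y_s]$. By induction, $y_{i,j}$ is a polynomial in $y_i$ with leading term $\pm y_i^{p^j}/p^{(p^j-1)/(p-1)}$. Put $N_i=\sum_je_{i,j}p^j$. The top-degree term of the above monomial is then a unit multiple of $\prod_iy_i^{N_i}/N_i!$. So these monomials form a basis, and the graded ring is as claimed. Stability under differentiation follows by induction from
\[
\frac{\partial y_{i,j+1}}{\partial y_i}=-y_{i,j}^{p-1}\frac{\partial y_{i,j}}{\partial y_i}.\qedhere
\]
\end{proof}

\section{The Hodge--Tate complex of a hypersurface}

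In this section $n\geq1$, $\bP=\bP^{n+1}$, and $X\subset\bP_{\calO_K}$ is a smooth hypersurface with equation $f$ of degree $d$. Its Hodge cohomology groups are free by \cite[Th\'eor\`eme 1.5]{Del}, so Lemma \ref{Lem-basic}(3) applies.

Choose a homogeneous lift $\tilde f\in\frakS[x_0,\dots,x_{n+1}]$ of $f$, taking $\tilde f=f$ if $K$ is unramified. Let $\dot f$ be the value of $\partial\tilde f/\partial u$ at $u=\pi$.

\subsection{An explicit model}
We give the $(p,E)$-completion of $\bP_{\frakS}$ the $\delta$-structure with $\delta(x_i/x_j)=0$. Let $\Spf(B)$ be a principal open subset of a standard chart, with coordinates $t_1,\dots,t_{n+1}$. On it we use the dehomogenised equations, and put $R=B/(E,\tilde f)$.

Let $B^r$ be the completed tensor product of $r+1$ copies of $B$ over $\frakS$, with coordinates $t^{(0)},\dots,t^{(r)}$. Let $D^r$ be the prismatic envelope of the kernel of $B^r\to R$. It is obtained by adjoining the elements
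\[
y=\frac{\tilde f(t^{(0)})}{E},\qquad \xi_j^{(l)}=\frac{t_j^{(l)}-t_j^{(0)}}{E}\qquad(1\leq l\leq r,\ 1\leq j\leq n+1).
\]
The numerators form a regular sequence relative to $\frakS$. By \cite[Proposition 3.13]{BS}, the ring $D^r$ is therefore $(p,E)$-completely flat over $\frakS$, and its formation commutes with base change of prisms.

The prism $D^0$ covers the final object of the prismatic site of $R$ over $\frakS$. Indeed, let $C$ be a prism in this site, and let $c_j\in C$ lift the images of the $t_j$. The coproduct of $C$ and $D^0$ is the envelope of $C\widehat\otimes_{\frakS}B$ along $(E,t_j-c_j)$. It is completely flat over $C$ by the same proposition, and faithfully so by Lemma \ref{Lem-envelope}(1). The \v Cech nerve of $D^0$ is $D^\bullet$. Thus the \v Cech--Alexander complexes $D^\bullet/E$ compute $\Dbar_X$, functorially in the open subset (cf. \cite[\S4.3]{BS}).

Let $\calI^r\subset B^r$ be the ideal generated by the above numerators, and put $M^r=\calI^r\otimes_{B^r}R$. These modules glue to the conormal bundle of $X$, embedded diagonally in the product of $r+1$ copies of $\bP_{\calO_K}$. Division by $E$ gives a cosimplicial map $M^\bullet\to D^\bullet/E$, under which $y$ and the $\xi_j^{(l)}$ correspond to a basis of $M^r$. By Lemma \ref{Lem-envelope}, the $p$-torsion free ring $D^r/E$ is the $p$-adic completion of its subring
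\[
\calD^r=(D^r/E)\cap\Sym(M^r)[\tfrac1p].
\]
The degree filtration of this subring satisfies $\gr_i\calD^r=\Gamma^i(M^r)$. All of this is independent of the chart. Using a subscript $k$ for reduction modulo $\pi$, we get a cosimplicial quasi-coherent algebra on $X_k$ with
\[
\calD^\bullet_k\simeq\Dbar_X\otimes^L_{\calO_K}k.
\]

Restriction to the diagonal gives an exact sequence of cosimplicial vector bundles
\begin{equation}\label{Equ-M}
0\to Q^\bullet\to M^\bullet\xrightarrow{\pr}\calO_X(-d)\to0.
\end{equation}
Here the last term is constant, and $Q^r$ is spanned by the $\xi_j^{(l)}$. The normalised complex of $Q^\bullet$ is $\Omega^1_{\bP}|_X[-1]$. The normalised complex of $M^\bullet$ is, up to sign, the conormal complex
\begin{equation}\label{Equ-conormal}
[\calO_X(-d)\xrightarrow{df}\Omega^1_{\bP}|_X]\simeq\Omega^1_X[-1],
\end{equation}
placed in degrees $0$ and $1$.

By Lemma \ref{Lem-envelope}(2), differentiation of polynomials restricts to a cosimplicial map $\nabla:\calD^\bullet\to\calD^\bullet\otimes M^\bullet$. We define
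\[
\partial=(1\otimes\pr)\circ\nabla:\ \calD^\bullet\to\calD^\bullet(-d).
\]
In coordinates it is $\partial/\partial y$. For a form $F$ of degree $md$, the operator $F\partial^m$ is thus a global endomorphism of $\calD^\bullet$. It lowers the degree filtration by $m$.

\begin{lem}\label{Lem-graded}
We have $\gr_i\calD_k^\bullet\simeq\Omega^i_{X_k}[-i]$, so the degree filtration induces the conjugate filtration. For every integer $t$, the map $\kappa$ induced by $\gr_i\partial$ fits into an exact sequence
\[
\rH^q(X_k,\Omega^i_{\bP}(t)|_{X_k})\to\rH^q(X_k,\Omega^i_{X_k}(t))\xrightarrow{\kappa}\rH^{q+1}(X_k,\Omega^{i-1}_{X_k}(t-d)).
\]
\end{lem}
\begin{proof}
For a vector bundle $V$, d\'ecalage gives $\Gamma^i(V[-1])\simeq(\wedge^iV)[-i]$, where the left side is computed on a cosimplicial model. This is the dual of the formula for derived symmetric powers in \cite[I.4.3.2.1]{Ill}. Together with \eqref{Equ-conormal}, it proves the first assertion.

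On a divided power algebra, the derivative in one variable is surjective, and its kernel is the divided power algebra on the other variables. So \eqref{Equ-M} yields an exact sequence
\[
0\to\Gamma^i(Q_k^\bullet)\to\Gamma^i(M_k^\bullet)\xrightarrow{\gr_i\partial}\Gamma^{i-1}(M_k^\bullet)(-d)\to0.
\]
Apply d\'ecalage to the three terms, twist by $\calO(t)$, and take cohomology.
\end{proof}

\subsection{A formula for the Sen operator}
Let $\calE=y\,\partial/\partial y+\sum_{j,l}\xi_j^{(l)}\partial/\partial\xi_j^{(l)}$ be the Euler derivation of $\calD^r$.

\begin{prop}\label{Prop-formula}
The Sen operator of $X$ is induced by the derivation
\[
\Theta=\dot f\,\partial-a\,\calE
\]
of $\calD^\bullet$. Moreover, the following identities hold on $\calD_k^\bullet$.

$(1)$ If $K$ is unramified, then $\Theta^p-\Theta=\delta(f)\,\partial^p$.

$(2)$ If $K$ is ramified and $f=f_0+\pi g$ with $f_0$ defined over $\rW(k)$, then $\Theta=g\,\partial$.
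\end{prop}
\begin{proof}
The space $\bP$ and its $\delta$-structure are defined over $\mathbb Z_p$. Hence the base changes of $D^r$ along $p_0$ and $p_1$ are the same ring, namely the envelope of $X_{\frakS^1/E}$ in the product of $r+1$ copies of $\bP_{\frakS^1}$. The map in Definition \ref{Dfn-Sen} is therefore represented by a cosimplicial ring homomorphism
\[
p_1:D^\bullet/E\to(D^\bullet/E)\,\widehat\otimes_{\calO_K}\calO_K\{T\}^\wedge_{\rm pd}.
\]
It is $R$-linear, because it fixes the coordinates $t_j^{(l)}$ and $u_1\equiv u_0\bmod E$. Expanding $\tilde f(u_1,t)$ at $u_0$ and using \eqref{Equ-E}, we find
\[
p_1(y)=\frac{y+\dot fT}{1+aT},\qquad p_1(\xi_j^{(l)})=\frac{\xi_j^{(l)}}{1+aT}.
\]
So $\Theta$ is an $R$-linear derivation with $\Theta(y)=\dot f-ay$ and $\Theta(\xi_j^{(l)})=-a\xi_j^{(l)}$. These values determine it, since $D^r/E$ is $p$-torsion free and $\calD^r[\frac1p]$ is a polynomial ring in these variables.

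(1) Here $\dot f=0$ and $a=1$, so $\Theta=-\calE$. In characteristic $p$, two operators with $[\partial_z,z]=1$ satisfy $(z\partial_z)^p-z\partial_z=z^p\partial_z^p$. The summands of $\calE$ commute, so on $\calD^r_k$ we have
\[
\Theta^p-\Theta=-y^p\Big(\frac{\partial}{\partial y}\Big)^p-\sum_{j,l}(\xi_j^{(l)})^p\Big(\frac{\partial}{\partial\xi_j^{(l)}}\Big)^p.
\]
Note that $\delta(u-p)\equiv-1\bmod(p,u)$. By Lemma \ref{Lem-envelope}(1), we get
\[
y^p=-\delta(f),\qquad(\xi_j^{(l)})^p=-\delta(t_j^{(l)}-t_j^{(0)})
\]
in $\calD_k^r$. The second element vanishes, because the multiplication $B^r\to B$ is a $\delta$-map. Dehomogenisation commutes with $\delta$, so the local formulas glue to the stated one.

(2) Here $a\equiv0\bmod\pi$. Choose $\tilde f=f_0+u\tilde g$ with $\tilde g$ a lift of $g$. Then $\dot f\equiv g\bmod\pi$. Any other lift differs from this one by a multiple of $E$, which changes $\dot f$ by a multiple of $a$.
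\end{proof}

\subsection{The Jacobian ring}
From now on assume $d\geq n+2$ and $p\nmid d$. Put
\[
S=k[x_0,\dots,x_{n+1}],\qquad w=d-n-2,\qquad\sigma=(n+2)(d-2)=nd+2w.
\]
Then $w\geq0$ and $\Omega^n_{X_k}\cong\calO(w)$. The ideal $J\subset S$ generated by the partial derivatives $f_j=\partial f/\partial x_j$ contains $f$, by Euler's formula. Since $X_k$ is smooth, $S/J$ is an Artinian complete intersection. Its socle is one-dimensional and lies in degree $\sigma$.

\begin{lem}\label{Lem-kill}
Each map $f_j\partial:\calD_k^\bullet\to\calD_k^\bullet(-1)$ is zero in the derived category of $X_k$. The same holds for $f_j\,\gr_i\partial$.
\end{lem}
\begin{proof}
The map $f_j:\calO_{X_k}(-d)\to\calO_{X_k}(-1)$ is the composite of $df$ with the $j$-th component of the Euler embedding $\Omega^1_{\bP}\subset\calO(-1)^{n+2}$. By \eqref{Equ-conormal}, the map $f_j\pr:M_k^\bullet\to\calO_{X_k}(-1)$ is therefore null-homotopic. Now $f_j\partial=(1\otimes f_j\pr)\circ\nabla$, and $1\otimes f_j\pr$ is zero in the derived category by the Eilenberg--Zilber theorem. The same argument applies to the graded pieces.
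\end{proof}

View $1$ as a section of $\Omega^n_{X_k}(-w)$, and put
\[
\varepsilon=\kappa^n(1)\in\rH^n(X_k,\calO(-w-nd)).
\]
Multiplication by $\varepsilon$ defines a linear form $\lambda:S_\sigma\to\rH^n(X_k,\calO(w))\cong k$.

\begin{lem}\label{Lem-socle}
The form $\lambda$ induces an isomorphism $(S/J)_\sigma\cong k$.
\end{lem}
\begin{proof}
By Lemma \ref{Lem-kill}, $\lambda$ vanishes on $J_\sigma$. It remains to see that $\lambda\neq0$. The map $S_\sigma\to\rH^0(X_k,\calO(\sigma))$ is surjective, so by Serre duality it suffices to prove $\varepsilon\neq0$.

Let $0\leq q<n$ and $t=-w-qd$. By Lemma \ref{Lem-graded}, the map $\kappa$ is injective on $\rH^q(X_k,\Omega_{X_k}^{n-q}(t))$ provided that $\rH^q(X_k,\Omega_{\bP}^{n-q}(t)|_{X_k})=0$. For this it is enough to know that
\[
\rH^q(\bP_k,\Omega^{n-q}_{\bP}(t))=0\quad\text{and}\quad\rH^{q+1}(\bP_k,\Omega_{\bP}^{n-q}(t-d))=0.
\]
We use Bott's formulas, which hold in every characteristic \cite[Th\'eor\`eme 1.1]{Del}. Negative twists of $\Omega^i_{\bP}$ have cohomology only in degree $n+1$. This covers all cases except the first group for $q=t=0$, which is $\rH^0(\bP_k,\Omega^n_{\bP})=0$. Thus each of the $n$ maps defining $\varepsilon$ is injective.
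\end{proof}

\begin{prop}\label{Prop-nonzero}
Let $m\geq0$ and $F\in S_{md}$.

$(1)$ If $F\in J$ or $m>n$, then $F\partial^m$ acts as zero on $\Hbar^n(X)$.

$(2)$ Let $m\leq i\leq n$, and suppose that $FG\notin J$ for some $G\in S_{(n-i)d}$. Then $F\partial^m$ induces a nonzero map $\gr_i\Hbar^n(X)\to\gr_{i-m}\Hbar^n(X)$.
\end{prop}
\begin{proof}
(1) If $F\in J$, then either $F=0$, or $m\geq1$ and Lemma \ref{Lem-kill} applies. If $m>n$, use that $F\partial^m$ lowers the conjugate filtration by $m$.

(2) By Lemma \ref{Lem-basic}(3), the induced map is
\[
F\kappa^m:\rH^{n-i}(X_k,\Omega^i)\to\rH^{n-i+m}(X_k,\Omega^{i-m}).
\]
Since $FG$ is nonzero in $S/J$, some monomial of degree $(i-m)d+2w$ multiplies it to a generator of the socle. Factor this monomial as $hG'h'$, where $h$ and $h'$ have degree $w$ and $G'$ has degree $(i-m)d$. Consider the composite
\[
\rH^0(\Omega^n)\xrightarrow{G\kappa^{n-i}}\rH^{n-i}(\Omega^i)\xrightarrow{F\kappa^m}\rH^{n-i+m}(\Omega^{i-m})\xrightarrow{G'\kappa^{i-m}}\rH^n(\calO)\xrightarrow{h'}\rH^n(\calO(w)),
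\]
all cohomology being taken on $X_k$. As $\kappa$ commutes with multiplication by forms, the composite sends $h\in\rH^0(\Omega^n)$ to $\lambda(hGFG'h')$. This is nonzero by Lemma \ref{Lem-socle}.
\end{proof}

\begin{thm}\label{Thm-order}
Keep the assumptions of this subsection, and let $m\geq1$.

$(1)$ If $K$ is unramified, then $(\Theta^p-\Theta)^m\neq0$ on $\Hbar^n(X)$ if and only if $mp\leq n$ and $\delta(f)^m\notin J$.

$(2)$ If $K$ is ramified and $f=f_0+\pi g$ as above, then $\Theta^m\neq0$ on $\Hbar^n(X)$ if and only if $m\leq n$ and $g^m\notin J$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop-formula}, the two operators are $\delta(f)^m\partial^{mp}$ and $g^m\partial^m$. Apply Proposition \ref{Prop-nonzero}, taking $i=n$ and $G=1$ in its second part.
\end{proof}

\section{Maximal Jordan blocks}

\subsection{The extremal examples}

\begin{exam}\label{Exam}
Fix $n\geq1$. We choose an integer $d\geq n+2$ prime to $p$, and a monomial $g$ of degree $d$ such that all exponents of $g^n$ are at most $d-2$.

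$(1)$ If $p\nmid n+2$, take $d=n+2$ and $g=x_0\cdots x_{n+1}$.

$(2)$ In general, let $c$ be a multiple of $p$ with $2c\geq n+1$. Take $d=c(n+2)+1$ and $g=x_0(x_0\cdots x_{n+1})^c$. The largest exponent of $g^n$ is $n(c+1)\leq c(n+2)-1=d-2$.

\noindent Let $X_n$ be the hypersurface defined by
\[
f=f_0+\pi g,\qquad f_0=x_0^d+\cdots+x_{n+1}^d.
\]
Its special fibre is a smooth Fermat hypersurface, so $X_n$ is smooth over $\calO_K$. We have $J=(x_0^{d-1},\dots,x_{n+1}^{d-1})$, and hence $g^n\notin J$. We also put $X_0=\Spec(\calO_K)$.
\end{exam}

\begin{thm}\label{Thm-max}
The minimal polynomial of $\Theta$ on $\Hbar^n(X_n)$ is $P_n\bmod\pi$.
\end{thm}
\begin{proof}
The minimal polynomial divides $P_n\bmod\pi$ by Lemma \ref{Lem-basic}, and the case $n=0$ is clear. If $K$ is ramified, then $P_n\equiv Z^{n+1}$, and $\Theta^n\neq0$ by Theorem \ref{Thm-order}.

Suppose that $K$ is unramified. We have
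\[
\delta(f_0+pg)\equiv\delta(f_0)+g^p\mod p.
\]
The form $\delta(f_0)$ is a polynomial in the $x_i^d$ without constant term, so it lies in $J$. Thus $\delta(f)\equiv g^p\bmod J$.

Fix $j$ with $0\leq j\leq\min(n,p-1)$. Let $i=j+mp$ be the largest integer $\leq n$ that is congruent to $j$ modulo $p$. Then $-j$ is a root of $P_n\bmod p$ of multiplicity $m+1$. Since
\[
\delta(f)^mg^{n-i}\equiv g^{n-j}\not\equiv0\mod J,
\]
Propositions \ref{Prop-formula} and \ref{Prop-nonzero} show that $(\Theta^p-\Theta)^m$ induces a nonzero map $\gr_i\to\gr_j$.

Let $H_j\subset\Hbar^n(X_n)$ be the generalised eigenspace for $-j$. As $\Theta=-j$ on $\gr_i$, the space $H_j\cap\Fil_i$ surjects onto $\gr_i$. So $(\Theta^p-\Theta)^m$ is nonzero on $H_j$. Since $Z+j$ divides $Z^p-Z$, it follows that $(\Theta+j)^m$ is nonzero on $H_j$. Hence $(Z+j)^{m+1}$ divides the minimal polynomial for every $j$.
\end{proof}

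\begin{cor}\label{Cor-classification}
A finite-dimensional $k[\Theta]$-module is a direct summand of $\rH^n_{\dR}(X_k)$ for some smooth projective $X/\calO_K$ with geometrically connected fibres if and only if it is killed by $P_n(\Theta)$.
\end{cor}
\begin{proof}
The condition is necessary by Lemma \ref{Lem-basic}. For the converse, the K\"unneth formula shows that $\Hbar^n(X)\oplus\Hbar^n(Y)$ is a summand of $\Hbar^n(X\times Y)$ when $n\geq1$. So for $n\geq1$ it suffices to realise a single Jordan block killed by $P_n(\Theta)$.

Such a block is a primary component of $k[\Theta]/(P_{n'}(\Theta))$ for some $n'\leq n$. By Theorem \ref{Thm-max}, it is a summand of $\Hbar^{n'}(X_{n'})$.

Let $C$ be a Fermat curve over $\calO_K$ of degree at least $3$ and prime to $p$. By Theorem \ref{Thm-order}, we have $\Theta^p=\Theta$ on $\Hbar^1(C)$ if $K$ is unramified, and $\Theta=0$ otherwise. In both cases $\Theta$ is semisimple. Since $\gr_0\Hbar^1(C)=\rH^1(C_k,\calO)\neq0$, the trivial module $k$ is a summand of $\Hbar^1(C)$. Our block is therefore a summand of $\Hbar^n(X_{n'}\times C^{n-n'})$.

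In degree $n=0$ the operator $\Theta$ is zero and the only Jordan block is realised by $X_0$. Its multiples are realised by disjoint unions, so in this degree the requirement of connected fibres is to be dropped.
\end{proof}

\begin{rmk}
Finite-dimensional representations of $\bG_m^\sharp$ over $k$ are the $k[\Theta]$-modules on which $\Theta^p-\Theta$ is nilpotent (cf. \cite[Theorem 3.5.8]{BL-a}). For unramified $K$, each of them is killed by $P_n(\Theta)$ for $n\gg0$. So every such representation is a direct summand of the de Rham cohomology of a smooth projective variety with a lifting to $\rW(k)$. In particular, the action on these cohomology groups does not factor through any proper quotient of $\bG_m^\sharp$.
\end{rmk}

\subsection{The integral Sen operator}
Put $\Lambda_n=\calO_K[Z]/(P_n)$. It acts on $\rH^n_{\HT}(X)$ through $Z\mapsto\Theta$. On $\rH^n_{\HT}(X)[\frac1p]$, the projector onto the eigenspace $\Theta=-ia$ is
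\begin{equation}\label{Equ-projector}
e_i=\frac{(-1)^i}{i!\,(n-i)!\,a^n}\prod_{0\leq j\leq n,\ j\neq i}(\Theta+ja).
\end{equation}
So for every smooth proper $X$, the operator $i!\,(n-i)!\,a^ne_i$ preserves the lattice $\rH^n_{\HT}(X)/\text{torsion}$.

\begin{thm}\label{Thm-integral}
Let $n\geq1$ and $H=\rH^n_{\HT}(X_n)$.

$(1)$ The $\Lambda_n$-module $H$ has a free direct summand of rank one.

$(2)$ For $b\in K$, we have $be_iH\subset H$ if and only if $b\in i!\,(n-i)!\,a^n\calO_K$.

$(3)$ Every finitely generated $\Lambda_n$-module is a quotient of $\rH^n_{\HT}(X_n^r)$ for some $r\geq1$.
\end{thm}
\begin{proof}
(1) By Lemma \ref{Lem-basic}(3), $H$ is free over $\calO_K$ and $H/\pi=\Hbar^n(X_n)$. By Theorem \ref{Thm-max}, some vector of $H/\pi$ has annihilator exactly $(P_n)\subset k[Z]$. A lift of this vector gives a $\Lambda_n$-linear map $\iota:\Lambda_n\to H$ which is injective modulo $\pi$. Its $\calO_K$-linear dual $\iota^\vee:H^\vee\to\Lambda_n^\vee$ is therefore surjective.

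The pairing on $\Lambda_n$ given by the coefficient of $Z^n$ in a product is perfect, since $P_n$ is monic of degree $n+1$. So $\Lambda_n^\vee$ is free of rank one over $\Lambda_n$. Thus $\iota^\vee$ splits, and so does $\iota$.

(2) The condition is sufficient by \eqref{Equ-projector}. Conversely, if $be_i$ preserves $H$, then $be_i\in\Lambda_n$ by (1). The coefficient of $Z^n$ in $be_i$ is $\pm b/(i!\,(n-i)!\,a^n)$, which must therefore be integral.

(3) By (1) and the K\"unneth formula, $\Lambda_n^r$ is a summand of $\rH^n_{\HT}(X_n^r)$.
\end{proof}

\begin{rmk}
Let $\mathbf C$ be the completed algebraic closure of $K$. The comparison theorems of \cite{BS} identify $\rH^n_{\HT}(X)\otimes_{\calO_K}\mathbf C$ with the $p$-adic \'etale cohomology of $X_{\mathbf C}$ tensored with $\mathbf C$. By \cite{MW} and \cite{Gao}, the $e_i$ then become the projectors of the Hodge--Tate decomposition. Theorem \ref{Thm-integral} says that this decomposition splits the lattice $\rH^n_{\HT}(X)\otimes\calO_{\mathbf C}$, modulo torsion, up to the factor $n!\,E'(\pi)^n$, and that no smaller factor works for all smooth hypersurfaces. We do not determine which $\Lambda_n$-lattices occur as direct summands, rather than quotients, of $\rH^n_{\HT}(X)$.
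\end{rmk}

\end{document}
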